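\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bH{\mathbb H}
\newcommand\bR{\mathbb R}
\newcommand\rA{\mathrm A}
\newcommand\rD{\mathrm D}
\newcommand\rE{\mathrm E}
\newcommand\rG{\mathrm G}
\newcommand\rJ{\mathrm J}
\newcommand\rL{\mathrm L}
\newcommand\rM{\mathrm M}
\newcommand\rO{\mathrm O}
\newcommand\rU{\mathrm U}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fp{\mathfrak p}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\Co{\mathrm{Co}}
\newcommand\Suz{\mathrm{Suz}}
\newcommand\Spin{\mathrm{Spin}}
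\newcommand\SU{\mathrm{SU}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\SO{\mathrm{SO}}
\newcommand\PSO{\mathrm{PSO}}
\newcommand\ev{\mathrm{ev}}
\newcommand\odd{\mathrm{odd}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}

\title{Supersymmetric WZW algebras, root lattices, and the Suzuki chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Johnson-Freyd's classification of the $N{=}1$ SVOAs without free fermions whose even part is a simply connected WZW algebra, outside three cases of type $\rE$. We also correct the list, which omits one infinite family and two isolated examples. A field is superconformal exactly when its orbit map is a fixed multiple of an isometry. The trace of this condition gives the list. Linear algebra then settles the infinite families and their relatives, and one fixed-point argument derives the remaining cases from Duncan's theorem on $\Co_1$. No computer calculation is used.
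\end{abstract}
\maketitle

\section{Introduction}

This article gives a short proof of the following classification. Apart from the three starred rows, it is the main theorem of Johnson-Freyd's paper \cite{JF}.

\begin{theorem}
Let $G_k$ be a nontrivial simply connected WZW algebra other than $\rE_{7,2}$, $\rE_{7,1}^2$ and $\rE_{8,2}$. An $N{=}1$ SVOA $V$ without free fermions and with $V_\ev=G_k$ exists if and only if $G_k$ occurs in the table below. When it exists it is unique up to isomorphism, and its automorphism group is the one shown.
$$\renewcommand\arraystretch{1.25}
\begin{array}{cl|l|l|l}
&V_\ev&\dim V_{3/2}&c&\Aut_{N=1}(V)\\ \hline
&\Spin(m)_3,\ m\ge3&\frac{m(m-1)(m+4)}6&\frac{3m(m-1)}{2(m+1)}&S_{m+1}\\ \hline
&\Spin(m)_1^3,\ m\ge3,\ m\ne4&m^3&3m/2&2^{2(m-1)}{:}(S_3\times S_m)\\
&\Spin(4)_1^3&64&6&2^6{:}3S_6\\
*&\Spin(m{+}1)_2\times\Spin(m)_1,\ m\ge4&\frac{m^2(m+3)}2&3m/2&2^m{:}S_{m+1}\\
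*&\Sp(2{\times}4)_1\times\Spin(6)_1&252&9&2^6.\rU_4(2).2\\
*&\SU(8)_1\times\Spin(7)_1&490&21/2&2^7.\Sp_6(2)\\
&\Spin(16)_1\times\Spin(8)_1&1024&12&2^8\cdot\rO_8^+(2).2\\ \hline
&\Sp(2{\times}3)_2&84&7&\rU_3(3){:}2\\
&\Sp(2{\times}3)_1^2&196&42/5&\rJ_2{:}2\\
&\Sp(2{\times}6)_1&429&39/4&\rG_2(4){:}2\\
&\SU(6)_2&175&35/4&\rM_{21}{:}2^2\\
&\SU(6)_1^2&400&10&\rU_4(3){:}D_8\\
&\SU(12)_1&924&11&\Suz{:}2\\
&\Spin(12)_2&462&11&\rM_{12}{:}2\\
&\Spin(12)_1^2&1024&12&2^{10}{:}\rM_{12}{:}2\\
&\Spin(24)_1&2048&12&\Co_1
\end{array}$$
\end{theorem}

The starred rows show that the list in \cite{JF} is incomplete as printed. All of its existence, uniqueness and automorphism assertions are correct, and are part of the Theorem. The omission can be seen directly. Tensor the $\rE_7$ lattice VOA with seven free fermions $\psi_i$, and take the usual superconformal vector $\sum h_i\psi_i$. This vector is fixed by the product of the Chevalley involution and fermion parity. The fixed subalgebra has no free fermions, and its even part is $\SU(8)_1\times\Spin(7)_1$. The lattices $\rA_m$ and $\rE_6$ give the other starred rows. In \cite[\S2.3]{JF} the factor $\SU(8)_1$ is not listed, and the other two cases are discarded on the grounds that a certain Ramond character is not constant. In these examples it is constant, its lowest term lying at spin $m/16=c/24$.

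We keep the conventions of \cite{JF}. A super vertex operator algebra (SVOA) is assumed unitary, with $V_0$ spanned by the vacuum $\Omega$, and with even and odd parts of integral and half-odd-integral spin. A \emph{free fermion} is a nonzero field of spin $\frac12$. An $N{=}1$ SVOA comes with a \emph{superconformal vector}, that is, a real (self-adjoint) field $\tau$ of spin $\frac32$ such that
$$\tau(z)\tau(0)\sim\frac{2c/3}{z^3}+\frac{2\nu(0)}z,$$
where $\nu$ is the conformal vector. For a simply connected compact group $G$ with a positive integral level $k$ on each simple factor, $G_k$ is the simple affine VOA. The group $\Sp(2{\times}n)$ has rank $n$. For small spin groups we put $\Spin(3)_k=\SU(2)_{2k}$ and $\Spin(4)_k=\SU(2)_k^2$. Finite groups have their ATLAS names \cite{ATLAS}, with $\rM_{21}=\rL_3(4)$.

The proof in \cite{JF} tests products of WZW algebras with Ramond characters, charts the inclusions among the survivors, and constructs the superconformal vectors one at a time, often from computed character tables. It then proves uniqueness case by case. Here the Ramond characters are replaced by a single ratio, the chart is not needed, and three arguments, one for each block of the table, give existence and uniqueness together. Like \cite{JF}, we rely on the standard theory of simple currents, on Duncan's theorem \cite{Dun} for the last row, and on tabulated facts about $\Co_1$. These inputs are stated in \S\ref{sec.data} and \S\ref{sec.eight}. No result of \cite{JF} is used.

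Several of the ideas have earlier sources. For $\Spin(24)_1$, the criterion of \S\ref{sec.criterion} amounts to Duncan's condition on a spinor \cite{Dun}, which Harvey and Moore relate to quantum error correction \cite{HM}. The hexacode vector of \S\ref{sec.hexacode} is theirs. Dong and Griess \cite[Appendix]{DG} found the symmetries of the cubic form of \S\ref{sec.simplex} by passing to an associative algebra, and Fox \cite{Fox} characterized that form by a constant curvature condition. The $\rE_8$ case of the root lattice construction appears in \cite{Dun} and \cite[\S5.6]{JF}. Finally, it was Johnson-Freyd's idea to add a complementary supercurrent and appeal to Duncan's theorem. We obtain both summands by projecting Duncan's vector, so that neither has to be constructed beforehand.

Section~\ref{sec.list} turns the problem into linear algebra and shows that $G_k$ must be in the table. Section~\ref{sec.spin} treats the first two blocks of the table, and Section~\ref{sec.conway} treats the third.

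\section{WZW algebras that can be supersymmetric}\label{sec.list}

\subsection{Simple currents of order two}\label{sec.data}

Let $V$ be an $N{=}1$ SVOA without free fermions, with $V_\ev=G_k$. Then $V_\odd$ is a simple current of order two \cite{DNR}, whose lowest spin is $\frac32$. Conversely, such a simple current determines an SVOA, uniquely up to isomorphism \cite{Car}, and this SVOA is unitary \cite[Theorem 3.11]{CGH}.

A simple current of $G_k$ is a tensor product of simple currents of the simple factors. Up to diagram automorphisms, those of order two are as follows \cite{Fuc,Li}. We give the highest weight and the spin $h$ of the lowest space.
$$\renewcommand\arraystretch{1.2}
\begin{array}{c|c|c|c|c|c}
\SU(2n)_k&\Sp(2{\times}n)_k&\Spin(4n)_k,\ n\ge2&\Spin(m)_k,\ m\ge5&\rE_{7,k}&\rE_{8,2}\\ \hline
k\varpi_n&k\varpi_n&k\varpi_{2n}&k\varpi_1&k\varpi_7&\varpi_1\\
nk/4&nk/4&nk/4&k/2&3k/4&3/2
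\end{array}$$

Let $\fg$ be the compact Lie algebra of $G$, with the norm it inherits from $V_1=\fg_\bC$. On a simple factor, $|x|^2$ is $k$ times the basic invariant form. For example, for $\Spin(m)_k$ we have $|x|^2=\frac k2\tr(x^{\mathsf T}x)$. Let $M$ be the Euclidean space of real fields of spin $\frac32$. It is an absolutely irreducible orthogonal $\fg$-module.

The automorphisms of $G_k$ are the level-preserving automorphisms of $\fg_\bC$. By uniqueness of the extension, such an automorphism lifts to $V$ exactly when it preserves the isomorphism class of $V_\odd$, and it then has two lifts, differing by fermion parity. We write $\Aut_{N=0}(V)$ for the compact form of the automorphism group. When $\fg$ acts faithfully on $M$, it is thus the group of orthogonal transformations of $M$ that normalize $\fg$ and preserve its norm.

\subsection{The isometry criterion}\label{sec.criterion}

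We index modes so that $a_r$ lowers spin by $r$. Consider any SVOA without free fermions, a self-adjoint current $x$, and a real field $a$ of spin $\frac32$. The modes $x_n$ with $n>0$ kill every field $b$ of spin $\frac32$, and so $[x_n,b_r]=(x_0b)_{n+r}$. Moving adjoint modes to the right gives
\begin{equation}\label{eq.pair}
\begin{aligned}
(x_{-1}x,\ a_{-1/2}a)&=(\Omega,\ (x_0^2a)_{3/2}a)=|x_0a|^2,\\
(x_{-2}\Omega,\ a_{-1/2}a)=(x,\ a_{1/2}a)&=(\Omega,\ (x_0a)_{3/2}a)=0.
\end{aligned}
\end{equation}
The last equality holds because $ix_0$ is skew-symmetric on real fields.

Now let $V$ be any extension of $G_k$ by a simple current of order two and lowest spin $\frac32$. Write $c_i$ for the central charge of the $i$th simple factor, and $h_i$ for the lowest spin of its simple current. Then $\sum c_i=c$ and $\sum h_i=\frac32$.

\begin{lemma}
A field $\tau\in M$ is superconformal if and only if $\tau_{-1/2}\tau=2\nu$, and this holds if and only if
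\begin{equation}\label{eq.iso}
|x\tau|^2=2|x|^2\qquad\text{for all }x\in\fg.
\end{equation}
In that case $c_i=h_i|\tau|^2$ for every $i$.
\end{lemma}

\begin{proof}
The space $V_2$ is spanned by the vectors $x_{-1}x$ and $x_{-2}\Omega$ with $x$ self-adjoint. Their inner products with $2\nu$ are $2|x|^2$ and $0$. By \eqref{eq.pair}, the equation $\tau_{-1/2}\tau=2\nu$ is therefore equivalent to \eqref{eq.iso}.

Assume \eqref{eq.iso}, and sum it over a basis of the $i$th factor $\fg_i$ that is orthonormal for the basic form. By the Sugawara formulas, the left side is the Casimir value $2(k_i+h_i^\vee)h_i|\tau|^2$, and the right side is $2k_i\dim\fg_i=2(k_i+h_i^\vee)c_i$. Here $h_i^\vee$ is the dual Coxeter number. Hence $c_i=h_i|\tau|^2$. Summing over $i$ gives $|\tau|^2=2c/3$, which is the required pole of order three. The pole of order two vanishes by \eqref{eq.pair}.
\end{proof}

In particular, a nonzero $\tau\in M$ has a superconformal multiple as soon as $|x\tau|^2$ is proportional to $|x|^2$.

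Nothing is lost by using the compact automorphism group. Any automorphism of $V$ has a polar decomposition $u\exp(x_0)$, with $u\in\Aut_{N=0}(V)$ and $x$ a self-adjoint current. If it fixes a superconformal vector $\tau$, then $\exp(x_0)\tau$ is real, and so equals its conjugate $\exp(-x_0)\tau$. As $x_0$ is Hermitian, $x_0\tau=0$, and then $x=0$ by \eqref{eq.iso}. So $\Aut_{N=1}(V)$ is the stabilizer of $\tau$ in $\Aut_{N=0}(V)$.

\subsection{Central charge constraints}\label{sec.ratio}

\begin{corollary}
If $V$ has a superconformal vector, then $G_k$ occurs in the table of the Theorem or is one of $\rE_{7,2}$, $\rE_{7,1}^2$, $\rE_{8,2}$. Moreover $G_k$ determines $V$ as an SVOA.
\end{corollary}

\begin{proof}
Suppose first that $G$ is simple. We solve $h=\frac32$ in the table of \S\ref{sec.data}. The solutions $(n,k)=(3,2)$ and $(6,1)$ in the first three columns give the six simple entries of the third block. The remaining solutions are $\rE_{7,2}$, $\rE_{8,2}$ and, after the low rank isomorphisms and triality, $\Spin(m)_3$.

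Suppose that $G$ is not simple. By the Lemma in \S\ref{sec.criterion}, every $h_i$ is positive and the ratio $c_i/h_i$ is independent of $i$. Here are the simple factors with $0<h<\frac32$, each followed by its ratio.
$$\renewcommand\arraystretch{1.3}
\begin{array}{c|l}
h&\text{factor }[c/h]\\ \hline
1/4&\SU(2)_1\ [4]\\
1/2&\Spin(m)_1\ [m],\quad m=3\text{ or }m\ge5\\
3/4&\SU(2)_3\ [\frac{12}5],\quad\Sp(2{\times}3)_1\ [\frac{28}5],\quad\SU(6)_1\ [\frac{20}3],\quad\Spin(12)_1\ [8],\quad\rE_{7,1}\ [\frac{28}3]\\
1&\Sp(2{\times}4)_1\ [6],\quad\SU(8)_1\ [7],\quad\Spin(16)_1\ [8],\quad\Spin(m{+}1)_2\ [m],\quad m=2\text{ or }m\ge4\\
5/4&\SU(2)_5\ [\frac{12}7],\quad\Sp(2{\times}5)_1\ [\frac{44}7],\quad\SU(10)_1\ [\frac{36}5],\quad\Spin(20)_1\ [8]
\end{array}$$
If $\SU(2)_1$ occurs, the common ratio is $4$, and we get $\SU(2)_1^6=\Spin(4)_1^3$ or $\Spin(5)_2\times\Spin(4)_1$. Otherwise the $h_i$ are $(\frac12,\frac12,\frac12)$, $(1,\frac12)$ or $(\frac34,\frac34)$. The first two give the rest of the second block. In the third the two factors must be equal, and we get $\Spin(4)_3$, $\Sp(2{\times}3)_1^2$, $\SU(6)_1^2$, $\Spin(12)_1^2$ or $\rE_{7,1}^2$. Each $G_k$ has arisen with only one simple current, up to diagram automorphisms.
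\end{proof}

It remains to show, for each row, that the solutions of \eqref{eq.iso} form one nonempty orbit of $\Aut_{N=0}(V)$, and to find the stabilizer.

\section{Simplex and root lattice cases}\label{sec.spin}

\subsection{Existence, uniqueness and automorphisms for $\Spin(m)_3$}\label{sec.simplex}

Here $M$ is the space of traceless symmetric $3$-tensors on $\bR^m$, with the tensor norm, and $\Aut_{N=0}(V)=\rO(m)$. (When $m=8$, triality does not preserve $M$.)

\begin{proposition}
The superconformal vectors form one $\rO(m)$-orbit, with stabilizer $S_{m+1}$.
\end{proposition}

\begin{proof}
Identify $\bR^m$ with the sum-zero hyperplane in $\bR^{m+1}$. The tensor $\sum_iu_iv_iw_i$ is nonzero and $S_{m+1}$-invariant. It is traceless because $S_{m+1}$ fixes no vector of $\bR^m$. Since $S_{m+1}$ is irreducible on $\so(m)$, every invariant quadratic form on $\so(m)$ is proportional to $|x|^2$. So a multiple of this tensor is superconformal.

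Conversely, let $\tau$ satisfy \eqref{eq.iso}. Define a commutative product on $\bR^m$ by $\la uv,w\ra=\tau(u,v,w)$. For an orthonormal basis $e_i$, put
$$R(u)=\sum_i|ue_i|^2,\qquad\kappa(u,v)=|uv|^2-\la u^2,v^2\ra.$$
Tracelessness says that $\sum e_i^2=0$, and so $\sum_i\kappa(u,e_i)=R(u)$. Let $u,v$ be orthonormal, and let $x=u\wedge v$ generate the rotations of their plane. The tensor $x\tau$ is a sum of three terms, one for each argument. Each term has squared norm $R(u)+R(v)$, and any two have inner product $2\kappa(u,v)$. Since $|x|^2=3$,
$$3R(u)+3R(v)+12\kappa(u,v)=6.$$
Summing over $v$ in an orthonormal basis of $u^\perp$ gives $3(m+2)R(u)+3|\tau|^2=6(m-1)$. Thus $R$ is constant on unit vectors, and therefore $\kappa$ is constant on orthonormal pairs. From $R=(m-1)\kappa$ we get $\kappa=1/(m+1)$.

The tensor $\la uz,vw\ra-\la uw,vz\ra$ has the symmetries of a curvature tensor, and its sectional curvature is the constant $\kappa$. It therefore equals $\kappa(\la u,w\ra\la v,z\ra-\la u,z\ra\la v,w\ra)$. In other words,
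$$\la uv,wz\ra+\kappa\la u,v\ra\la w,z\ra$$
is totally symmetric.

Adjoin a unit, orthogonal to $\bR^m$, by setting $u*v=uv+\kappa\la u,v\ra1$ and $|1|^2=m+1$. On $\bR1\oplus\bR^m$ the forms $\la u*v,w\ra$ and $\la u*v,w*z\ra$ are totally symmetric. So this algebra is commutative and associative, and its multiplication operators are self-adjoint. Diagonalizing them identifies it with $\bR^{m+1}$. The functional $\la-,1\ra$ is the trace, because both vanish on $\bR^m$ and they agree on $1$. Hence the inner product is the standard one, $\bR^m$ is the sum-zero hyperplane, and $\tau(u,v,w)=\sum u_iv_iw_i$. This proves transitivity. The stabilizer of $\tau$ is the automorphism group $S_{m+1}$ of the algebra $\bR^{m+1}$.
\end{proof}

\subsection{Existence and uniqueness for $K\times\Spin(m)_1$}\label{sec.cartan}

Let $Q$ be a root lattice of type $\rA$, $\rD$ or $\rE$ and rank $m\ge3$. Let $\fl$ be the corresponding compact Lie algebra, with its basic inner product. Let $\theta$ be a Chevalley involution, acting by $-1$ on a Cartan subalgebra $\fa$, and let $\fl=\fk\oplus\fp$ be its decomposition into $+1$ and $-1$ eigenspaces. The WZW algebra $K$ of $\fk$, at the level induced from $\fl$, and the $\fk$-module $\fp$ are these:
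$$\renewcommand\arraystretch{1.2}
\begin{array}{c|c|c|c|c|c}
Q&\rA_m,\ m\ge4&\rD_m,\ m\ge3&\rE_6&\rE_7&\rE_8\\ \hline
K&\Spin(m{+}1)_2&\Spin(m)_1^2&\Sp(2{\times}4)_1&\SU(8)_1&\Spin(16)_1\\
\fp&\Sym^2(\bR^{m+1})\ominus\bR&\bR^m\otimes\bR^m&\mathbf{42}&\mathbf{70}&\mathbf{128}
\end{array}$$
So the second block of the Theorem consists exactly of the algebras $K\times\Spin(m)_1$. For them $\fg=\fk\oplus\so(m)$ and $M=\fp\otimes\bR^m$. Let $e_1,\dots,e_m$ be an orthonormal basis of $\bR^m$.

\begin{proposition}
The field $\tau=\sum p_i\otimes e_i$, with $p_i\in\fp$, is superconformal if and only if $p_1,\dots,p_m$ is an orthonormal basis of a Cartan subalgebra of $\fl$. These fields form one nonempty orbit.
\end{proposition}

\begin{proof}
For $x\in\fk$ and $y=e_i\wedge e_j$ we have $x\tau=\sum_l[x,p_l]\otimes e_l$ and $y\tau=p_i\otimes e_j-p_j\otimes e_i$. Assume \eqref{eq.iso}. Then $|p_i|^2+|p_j|^2=2$ for $i\ne j$, and since $m\ge3$ every $p_i$ is a unit vector. This holds for every orthonormal basis of $\bR^m$, so the $p_i$ are orthonormal. Next,
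$$0=\la x\tau,y\tau\ra=2\la x,[p_j,p_i]\ra\qquad\text{for all }x\in\fk.$$
As $[\fp,\fp]\subset\fk$, the $p_i$ commute. They span a Cartan subalgebra because $\fl$ has rank $m$.

Conversely, let the $p_i$ be such a basis. Then $|y\tau|^2=\tr(y^{\mathsf T}y)=2|y|^2$ for all $y\in\so(m)$, and the cross terms vanish by the formula above. Every root has squared length $2$, so $-\sum(\operatorname{ad}p_i)^2$ acts by $2$ on the orthogonal complement of the Cartan subalgebra. That complement contains $\fk$. Hence $|x\tau|^2=2|x|^2$ for $x\in\fk$.

Such bases exist because $\fa\subset\fp$. The maximal abelian subspaces of $\fp$ are conjugate under $\exp\fk$ \cite[Chapter V, \S6]{Hel}, and $\rO(m)$ is transitive on the orthonormal bases of each.
\end{proof}

\subsection{Automorphism groups for $K\times\Spin(m)_1$}\label{sec.weyl}

\begin{proposition}
The subgroup of $\Aut_{N=1}(V)$ that preserves the summand $\so(m)$ of $\fg$ is an extension $2^m.(\Aut(Q)/{\pm1})$.
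\end{proposition}

\begin{proof}
By Schur's lemma, an element of $\Aut_{N=0}(V)$ that preserves $\so(m)$ has the form $g\otimes r$, where $r\in\rO(m)$ and $g\in\rO(\fp)$ normalizes $\fk$ isometrically. The bracket $\fp\times\fp\to\fk$ is adjoint to the action of $\fk$ on $\fp$. So $g$ extends to an automorphism of $\fl$ commuting with $\theta$, and every such automorphism arises. The pair $(g,r)$ is determined up to $(\theta,-1)$.

Take the $p_i$ in $\fa$. Then $g\otimes r$ fixes $\tau$ exactly when $g$ preserves $\fa$ and $r$ is the matrix of $g|_\fa$. Our group is therefore $N/\la\theta\ra$, where $N$ is the centralizer of $\theta$ in the normalizer $T.\Aut(Q)$ of $\fa$, and $T=\Hom(Q,\rU(1))$.

The element $\theta$ lies over $-1$, so $N\cap T=\Hom(Q,\pm1)=2^m$. For any $g\in T.\Aut(Q)$ we have $g\theta g^{-1}=s^2\theta$ for some $s\in T$, and then $s^{-1}g\in N$. Thus $N$ maps onto $\Aut(Q)$.
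\end{proof}

In types $\rA$ and $\rE$, the algebra $\fk$ is simple and larger than $\so(m)$, so this subgroup is all of $\Aut_{N=1}(V)$. The group $\Aut(Q)/{\pm1}$ is $S_{m+1}$, $\rU_4(2).2$, $\Sp_6(2)$ or $\rO_8^+(2).2$. In type $\rA$ the extension is realized by the signed permutation matrices in $\rO(m+1)/{\pm1}$, and so it splits.

For $\rE_8$ it does not split over $\rO_8^+(2)$. If it did, the rotation subgroup of the Weyl group would lift to $\Aut(\fl)$. This subgroup is transitive on roots, with perfect stabilizer $\Sp_6(2)$, so it would permute a system of root vectors $e_\alpha$. Choose roots $\alpha,\beta$ whose sum is a root, and a root $\gamma$ orthogonal to both. The rotation $-s_{\alpha+\beta}s_\gamma$ exchanges $\alpha$ and $\beta$. It would fix $e_{\alpha+\beta}$ and negate $[e_\alpha,e_\beta]$, which is impossible.

In type $\rD$ we have $M=(\bR^m)^{\otimes3}$. Taking $\fa$ to be the diagonal matrices gives $\tau=\sum e_i\otimes e_i\otimes e_i$. Let $m\ne4$. The three summands $\so(m)$ are permuted by every automorphism, and $|\Aut(Q)|=2^mm!$, so
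$$|\Aut_{N=1}(V)|\le3\cdot2^m\cdot2^{m-1}m!.$$
On the other hand, $\tau$ is fixed when we permute the tensor factors, permute the indices $i$, or negate one $e_i$ in two of the factors. These operations generate $2^{2m}{:}(S_3\times S_m)\subset\rO(m)^3{:}S_3$. The kernel of the action on $M$ is the group $2^2$ that negates two whole factors. The image $2^{2(m-1)}{:}(S_3\times S_m)$ attains the bound.

\subsection{Automorphism group for $\Spin(4)_1^3$}\label{sec.hexacode}

Now $\fg=\su(2)^6$ and $M_\bC=(\bC^2)^{\otimes6}$. There are $15$ ideals isomorphic to $\so(4)$, and $|\Aut(Q)|=1152$. So \S\ref{sec.weyl} gives
$$|\Aut_{N=1}(V)|\le15\cdot2^4\cdot576=|2^6{:}3S_6|.$$
It suffices to find one superconformal vector with this symmetry, and we use that of \cite{HM}. The \emph{hexacode} is a $3$-dimensional subspace of $\bF_4^6$ whose nonzero words have weight $4$ or $6$. Its group of semilinear monomial automorphisms is $3S_6$, in which the normal subgroup $3$ consists of scalars \cite[Chapters 3 and 11]{CS}.

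Let $Q_8\subset\SU(2)$ be the quaternion group, and let $E$ be the image of $Q_8^6$ in $\rO(M)$. Then $E$ is irreducible on $M$, and $E/{\pm1}=\bF_4^6$. An element of weight $w$ squares to $(-1)^w$, so the preimage $H\subset E$ of the hexacode is elementary abelian. Its elements other than $\pm1$ have trace zero. Hence $M$ splits into $64$ orthogonal lines with distinct characters of $H$, and $E/H$ permutes these lines simply transitively. Let $\tau$ span one of them.

The units $i,j,k$ in the six positions form an orthogonal basis of $\fg$ with equal norms, and they act on $M$ as elements of $E$. The product of two different ones has weight $1$ or $2$, and so lies outside $H$. The eighteen vectors $x\tau$ are therefore orthogonal with equal norms. Thus a multiple of $\tau$ is superconformal.

The normalizer of $Q_8$ in $\SU(2)$ induces $S_3$ on $\bF_4$. So $\Aut_{N=0}(V)$ contains $E.(S_3\wr S_6)$, and in it $E.3S_6$. The latter group permutes the $128$ vectors of length $|\tau|$ on our lines, and $E$ is transitive on them. The stabilizer of $\tau$ in it is thus an extension $2^6.3S_6$, where $2^6$ is the hexacode. The scalars fix no nonzero word, so by the Frattini argument the normalizer of a Sylow $3$-subgroup of $2^6{:}3$ is a complement. This gives $2^6{:}3S_6$.

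\section{Conway group cases}\label{sec.conway}

\subsection{Eight subgroups of $\Co_1$}\label{sec.eight}

Let $V^{f\natural}$ be the extension of $\Spin(24)_1$ whose real fields of spin $\frac32$ form a half-spin module $\Delta$. The group $\Gamma=\Aut_{N=0}(V^{f\natural})$ is the image of $\Spin(24)$ in $\rO(\Delta)$, and $\Gamma/{\pm1}=\PSO(24)$.

\begin{theorem}[\cite{Dun}]
The superconformal vectors of $V^{f\natural}$ form one nonempty $\Gamma$-orbit. The stabilizer of one of them is isomorphic to $\Co_1$, and its image in $\PSO(24)$ is $\Co_0/{\pm1}$, where $\Co_0$ is the automorphism group of a Leech lattice.
\end{theorem}

This is the last row of the table. Fix a superconformal vector $\tau\in\Delta$, with stabilizer $\Co_1$. For $F\subset\Co_1$, write $\tilde F$ for its preimage in $\Co_0$, and $N(F)$ and $C(F)$ for its normalizer and centralizer in $\Co_1$. An element of order $3$ acts on $\bR^{24}$ through its lift of order $3$. Put $\omega=e^{2\pi i/3}$. We use the following facts from the entries for $\Co_1$, $\Suz$ and $\rG_2(4)$ in \cite{ATLAS}. See also \cite{Wil} for (b), which is Thompson's construction of the Suzuki chain, and \cite{Suz} for (e).

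\begin{enumerate}
\item[(a)] In $\Co_1$, the elements of order $3$ without fixed vectors in $\bR^{24}$ form one class, 3A. The involutions with lifts of order $4$ form one class, 2B, with centralizer $(2^2\times\rG_2(4)){:}2$. The involutions that lift to involutions of trace zero form one class, 2C, with centralizer $2^{11}{:}\rM_{12}{:}2$.
\item[(b)] There is a chain $A_3\subset A_4\subset A_5\subset A_6$ in $\Co_1$ whose $3$-cycles lie in 3A. The centralizers of its members are $3\cdot\Suz$, $\rG_2(4)$, $\rJ_2$, $\rU_3(3)$. Their normalizers are $3\cdot\Suz{:}2$, $(A_4\times\rG_2(4)){:}2$, $(A_5\times\rJ_2){:}2$, $(A_6\times\rU_3(3)){:}2$.
\item[(c)] Each of $\Suz$ and $\rG_2(4)$ has exactly one class of elements that act, in the $12$-dimensional projective representation, with eigenvalues $\omega$ and $\bar\omega$ six times each. Let $b\in C(A_4)=\rG_2(4)$ be such an element. Its centralizer in $\rG_2(4)$ is $3\cdot\rM_{21}$, and the normalizer of $\la b\ra$ in $\rG_2(4){:}2$ is $3\cdot\rM_{21}{:}2^2$. The centralizer and normalizer of $A_3\times\la b\ra$ in $\Co_1$ are $3^2\cdot\rU_4(3)$ and $3^2\cdot\rU_4(3){:}D_8$.
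\item[(d)] The group $\Suz{:}2$ has two classes of outer involutions, with centralizers $2\times\rJ_2{:}2$ and $2\times\rM_{12}{:}2$.
\item[(e)] The action of $\Suz$ on the cosets of $\rG_2(4)$ has subdegrees $1$, $416$, $1365$. The group $\Suz$ is transitive on the edges and on the triangles of the associated graph of valency $416$.
\end{enumerate}

By the character table of $2A_6$, its only irreducible representation in which $3$-cycles have no fixed vector is the spin representation $\bH^2$ of $2A_6\subset\Spin(5)=\Sp(2{\times}2)$. So $\tilde A_6=2A_6$, and $\bR^{24}$ is three copies of $\bH^2$. In particular the involutions of $A_6$ lie in 2B. The resulting map $\Spin(5)\to\Gamma$ sends $2A_6$ onto $A_6\subset\Co_1$, since two perfect subgroups of $\Gamma$ with the same image in $\PSO(24)$ are equal. Thus
$$A_{m+1}\subset\SO(m)\subset\Gamma\qquad(2\le m\le5).$$

The group $A_3$ makes $\bR^{24}$ into $\bC^{12}$. The preimage in $N(A_3)$ of the group generated by an outer involution of $\Suz{:}2$ is a copy of $S_3$, so by (d) there are two classes of these. The copy inside $A_5$ commutes with $\rJ_2$, and so belongs to the first class; its involutions lie in 2B. From now on $S_3$ denotes a copy in the second class. It commutes with an element of order $11$, so by (a) its involutions lift to involutions of $\Co_0$. These are complex conjugations of $\bC^{12}$, and have trace zero. Hence a subgroup $S_2\subset S_3$ is generated by an element of 2C.

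Our eight subgroups $F$ are listed below. The second column is the centralizer $Z$ of $\tilde F$ in $\rO(24)$, which is read off from the descriptions above. Put $\fg=[\operatorname{Lie}Z,\operatorname{Lie}Z]\subset\so(24)$. The level of a simple factor of $\fg$ is the number of copies of its defining representation in $\bR^{24}$, and this gives the third column. The last column is explained in \S\ref{sec.aut}.
$$\renewcommand\arraystretch{1.2}
\begin{array}{l|l|l|l|c}
F&Z&G_k&N(F)/F&\pi\\ \hline
A_3&\rU(12)&\SU(12)_1&\Suz{:}2&2\\
A_4&\Sp(2{\times}6)&\Sp(2{\times}6)_1&\rG_2(4){:}2&2\\
A_5&\Sp(2{\times}3)^2&\Sp(2{\times}3)_1^2&\rJ_2{:}2&2\\
A_6&\Sp(2{\times}3)&\Sp(2{\times}3)_2&\rU_3(3){:}2&2\\
A_3\times\la b\ra&\rU(6)^2&\SU(6)_1^2&\rU_4(3){:}D_8&8\\
A_4\times\la b\ra&\rU(6)&\SU(6)_2&\rM_{21}{:}2^2&4\\
S_3&\rO(12)&\Spin(12)_2&\rM_{12}{:}2&2\\
S_2&\rO(12)^2&\Spin(12)_1^2&2^{10}{:}\rM_{12}{:}2&2
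\end{array}$$
The fourth column comes from (a)--(d), and its first seven entries are almost simple. For the sixth row, note that $N(F)\subset N(A_4)$, because $A_4$ is generated by the noncentral elements of $F$ in class 3A.

We need two properties of these subgroups.

\subsection{Conjugacy}\label{sec.conj}

\begin{lemma}
Let $F$ be one of the eight subgroups, and let $B\subset\Co_1$. If $\tilde B$ is conjugate to $\tilde F$ in $\rO(24)$, then $B$ is conjugate to $F$ in $\Co_1$.
\end{lemma}

\begin{proof}
For $A_3$ and $S_2$ this is (a). For $S_3$, conjugate the normal subgroup of order $3$ to $A_3$. We saw above that only one of the two classes then has involutions that lift to involutions.

Let $F=A_4$. The binary tetrahedral group $\tilde A_4$ spans a quaternion algebra $\bH$ of operators on $\bR^{24}$. Comparing orders in (a) and (b) shows that $N(A_4)$ contains the whole centralizer of each involution of $A_4$. Therefore:
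\begin{equation}\label{eq.norm}
\text{an element of $\Co_0$ that commutes up to sign with some $q\in\tilde A_4$ of order $4$ normalizes $\bH$.}
\end{equation}
By (a) we may assume that $\tilde B$ and $\tilde A_4$ share an element $i$ of order $4$. Choose $j\in\tilde B$ of order $4$ anticommuting with $i$. Then $\tilde B$ is generated by $i$ and $w=\frac12(-1+i+j+ij)$. By \eqref{eq.norm}, $j$ acts on $\bH$ as conjugation by a unit imaginary quaternion $u$ orthogonal to $i$. So $j=ug$, where $g$ commutes with $\bH$ and $g^2=1$. On the $\pm1$ eigenspace of $g$, the element $w$ acts as
$$w_\pm=\tfrac12(-1+i\pm u\pm iu)\in\bH.$$
Choose the sign of $u$ so that the $+1$ eigenspace is nonzero. Restricting to it, we see that $\tilde A_4$ and $\la i,w_+\ra$ lie in one finite group of unit quaternions. In a finite subgroup of $\SO(3)$, two tetrahedral groups with a common involution coincide. Hence $w_+\in\tilde A_4$. Now $ww_+^{-1}\in\Co_0$ acts as $1$ on the $+1$ eigenspace. On the $-1$ eigenspace it acts as $q=iw_+i^{-1}w_+^{-1}\in\tilde A_4$, which has order $4$. So it commutes with $q$, and normalizes $\bH$ by \eqref{eq.norm}. As $q$ is not central in $\bH$, the $-1$ eigenspace must be zero. Thus $w=w_+$ and $B=A_4$.

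For $A_3\times\la b\ra$ and $A_4\times\la b\ra$, conjugate the first factor into place and apply (c).

For $A_5$ and $A_6$, let $X$ be the set of conjugates of $A_4$ that contain $A_3$. By Sylow's theorem $N(A_3)$ is transitive on $X$, and by (b) the stabilizer is $(A_3\times\rG_2(4)){:}2$. So $X$ is the vertex set of the graph in (e). We claim that two vertices that generate a copy of $A_5$ are adjacent. Call them $A_4$ and $A'$. If they are not adjacent, the orbit of $A'$ under $\rG_2(4)=C(A_4)$ has odd length, so $A'$ is normalized by a Sylow $2$-subgroup of $\rG_2(4)$, of order $2^{12}$. Only three automorphisms of $A'$ fix $A_3$ pointwise, so this $2$-group centralizes $A'$. It then centralizes $\la A_4,A'\ra$, which contains an involution inverting $A_3$. This contradicts (d), since neither centralizer there has order divisible by $2^{12}$.

We may assume that $A_3$ is generated by a $3$-cycle of $B$. By the case of $A_4$ and the claim, both $B$ and $F$ are then generated by the vertices of an edge (for $A_5$) or of a triangle (for $A_6$). They are conjugate by (e).
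\end{proof}

\subsection{Fixed spinors}\label{sec.spinors}

\begin{lemma}
For each of the eight subgroups, $\Delta^F=M\oplus M_0$, where $\fg$ acts trivially on $M_0$, and $M$ is the $\fg$-module attached to $G_k$ in Section~\ref{sec.list}.
\end{lemma}

\begin{proof}
We complexify, and use the two standard forms of skew duality \cite{How}. First, $\Alt(\bC^n\otimes\bC^l)$ is the sum of the modules $(\lambda,\lambda^{\mathsf T})$ of $\rU(n)\times\rU(l)$, where $\lambda$ runs over the Young diagrams in an $n\times l$ rectangle. Second, the full spin module of $\Spin(4nl)$ restricts to $\Sp(2{\times}n)\times\Sp(2{\times}l)$ as the sum of the modules $(\lambda,\lambda^\dagger)$ over the same diagrams, where $\lambda^\dagger$ is the transpose of the complement of $\lambda$.

Let $F=A_{m+1}$. The module $\Delta$ is the half of the spin module on which $-1\in\Spin(m)$ acts trivially. Under $G\times\Spin(m)$ it is
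$$\renewcommand\arraystretch{1.25}
\begin{array}{ll}
m=2:&\bigoplus_{|j|\le3}\Alt^{6+2j}(\bC^{12}),\text{ with $\SO(2)$ acting with weight $j$},\\
m=3:&(\mathbf{429},\mathbf1)+(\mathbf{429}',\mathbf3)+(\mathbf{65},\mathbf5)+(\mathbf1,\mathbf7),\\
m=4:&\bigl((\mathbf{14}',\mathbf1)+(\mathbf6,\mathbf3)\bigr)^{\boxtimes2}+\bigl((\mathbf{14},\mathbf2)+(\mathbf1,\mathbf4)\bigr)^{\boxtimes2},\\
m=5:&(\mathbf{84},\mathbf1)+(\mathbf{90},\mathbf5)+(\mathbf{70},\mathbf{10})+(\mathbf{21},\mathbf{14})+(\mathbf{14},\mathbf{35})+(\mathbf1,\mathbf{30}).
\end{array}$$
In each line the $\SO(m)$-invariants form $M$. The traceless cubics on $\bR^m$ (weights $\pm3$, $\mathbf7$, $\mathbf4\boxtimes\mathbf4$, $\mathbf{30}$) are paired with the trivial $G$-module. The other $\SO(m)$-modules that occur have no $A_{m+1}$-fixed vector. This is clear for $m=2$, and for $m=3$ it follows from the irreducibility of $A_4$ on $\bR^3$. For $m=4,5$ these modules consist of tensors of rank at most $3$ on $\bR^m$. Since $A_{m+1}$ is then triply transitive, its invariant tensors of ranks $1$, $2$, $3$ are spanned by the inner product and the cubic of \S\ref{sec.simplex}.

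Let $F=A_3\times\la b\ra$. Then $\Delta$ is the sum of the $\Alt^p(\bC^6)\boxtimes\Alt^q(\bC^6)$ with $p+q$ even, and $F$ consists of the cube roots of unity in the two factors $\SU(6)$. The fixed summands have $p,q\in\{0,3,6\}$. They are $M=\Alt^3\boxtimes\Alt^3$ and four trivial modules.

Let $F=A_4\times\la b\ra$, and use the complex structure defined by $b$. Since $b$ lies in 3A, it fixes exactly $\Alt^0+\Alt^6+\Alt^{12}$. Under $\SU(6)\times\Spin(3)$,
$$\Alt^6(\bC^6\otimes\bC^2)=(\mathbf{175},\mathbf1)+(\mathbf{189},\mathbf3)+(\mathbf{35},\mathbf5)+(\mathbf1,\mathbf7).$$
As before, the $A_4$-fixed part consists of $M=\mathbf{175}$ and trivial modules.

Let $F=S_2$. Under $\Spin(12)^2$ we have $\Delta=\mathbf{32}_+^{\boxtimes2}+\mathbf{32}_-^{\boxtimes2}$. The generator $t$ of $F$ is a lift of $(1,-1)\in\SO(12)^2$, so it acts on the two summands by opposite signs. The fixed summand is $M$, and $M_0=0$.

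Let $F=S_3$. The involution $t$ inverts $\SO(2)$, and so exchanges $\Alt^{6+2j}$ with $\Alt^{6-2j}$. It has trace zero on $\Delta$ by the previous case, and hence on $\Alt^6=\mathbf{462}_++\mathbf{462}_-$. Since it commutes with $\so(12)$, it fixes one of these summands, which is $M$, and negates the other. Here $M_0\subset\Alt^0+\Alt^{12}$.
\end{proof}

\subsection{Existence and uniqueness}\label{sec.descent}

Fix one of the eight subgroups $F$, and let $V$ be the SVOA with even part $G_k$ determined by $M$. By \S\ref{sec.spinors}, Duncan's vector decomposes as
$$\tau=\tau_V+\sigma,\qquad\tau_V\in M,\quad\sigma\in M_0.$$
An element of $\Gamma$ that normalizes $F$ preserves $\fg$, $M$ and $M_0$. It therefore induces an element of $\Aut_{N=0}(V)$.

\begin{proposition}
The field $\tau_V$ is a superconformal vector of $V$, and every superconformal vector of $V$ is conjugate to it.
\end{proposition}

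\begin{proof}
For $x\in\fg$ we have $x\tau_V=x\tau$. So $\tau_V$ inherits \eqref{eq.iso} from $\tau$, which proves existence.

Let $\tau'\in M$ be another solution of \eqref{eq.iso}. We claim that $\tau'+\sigma$ is superconformal in $V^{f\natural}$. The currents $\fg$ generate a copy of $G_k$ in $V^{f\natural}$. Let $W$ be its commutant, with Virasoro modes $L^W_n$. The kernel $D$ of $L^W_{-1}$ is a subalgebra that commutes with $W$ \cite[\S5]{FZ}. All nonnegative modes of $\fg$ kill $\sigma$, so $\sigma\in W$. The space $M$ generates a $G_k$-module isomorphic to $V_\odd$, whose lowest spin is already $\frac32$. So $L_0^WM=0$, and by unitarity $M\subset D$. Hence, for $a\in M$,
$$(a+\sigma)_{-1/2}(a+\sigma)=a_{-1/2}a+\sigma_{-1/2}\sigma.$$
Since $V_\odd$ is a simple current of order two, $a_{-1/2}a$ lies in $G_k\otimes W$, the isotypic component of the vacuum $G_k$-module. It also lies in $D$, and therefore in $G_k$. By \eqref{eq.pair} it is determined by the function $x\mapsto|xa|^2$ on $\fg$. This function is the same for $a=\tau'$ and $a=\tau_V$. So the displayed vector equals $2\nu$ in both cases, and the claim follows from \S\ref{sec.criterion}.

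By Duncan's theorem, $\tau'+\sigma=\gamma\tau$ for some $\gamma\in\Gamma$. This vector is fixed by $F$, so $\gamma^{-1}F\gamma\subset\Co_1$. By \S\ref{sec.conj} we may multiply $\gamma$ on the right by an element of $\Co_1$ so that it normalizes $F$. Then $\gamma$ induces an automorphism of $V$, and $\gamma\tau_V=\tau'$.
\end{proof}

\subsection{Automorphism groups}\label{sec.aut}

The group $N(F)$ fixes $\tau_V$, and $F$ acts trivially on $M$. We obtain a homomorphism
$$\rho:N(F)/F\to\Aut_{N=1}(V).$$

\begin{proposition}
The map $\rho$ is an isomorphism.
\end{proposition}

\begin{proof}
We first show that $\rho$ is injective. For $F=S_2$, the centralizer of $\fg$ in $\rO(24)$ is $\tilde F$ itself. In the other rows $N(F)/F$ is almost simple, and its socle $T$ is the image of a perfect subgroup $P\subset C(F)$. The group $\tilde P$ commutes with $\tilde F$ up to sign, and the signs are trivial because $P$ is perfect. So $\tilde P\subset Z$. Only central elements of $Z$ centralize $\fg$, so $P$ acts nontrivially on $\fg$. Thus $\ker\rho$ does not contain $T$, and is trivial.

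For surjectivity, let $\pi$ be the number of components of $\Aut_{N=0}(V)$. By \S\ref{sec.data} it is the number of diagram automorphisms preserving $M$, doubled if the centre of $G$ acts trivially on $M$. This gives the last column of the table in \S\ref{sec.eight}. The identity component is the image of $G$, and the image of $G$ in $\Gamma$ commutes with $F$ and fixes $\sigma$.

An element of $G$ that fixes $\tau_V$ therefore fixes $\tau$, and maps into $C(F)$. In the first six rows the image of $C(F)$ in $N(F)/F$ is $T$. So
$$|\Aut_{N=1}(V)|\le\pi\,|T|=|N(F)/F|,$$
and $\rho$ is onto.

In the last two rows $\pi=2$. It suffices to represent the second component by an element of $\Gamma$ that commutes with $F$ and fixes $\sigma$. Every element of $\Aut_{N=0}(V)$ then has such a representative, and the representative lies in $C(F)$ if it fixes $\tau_V$. For $F=S_3$, let $r$ be the half-turn in $\SO(2)$. It commutes with $F$ and acts on $\Alt^{6+2j}$ by $(-1)^j$. So $-r$ fixes $\sigma$ and induces fermion parity on $V$, as required. For $F=S_2$ we have $\sigma=0$. Orient the two copies of $\bR^{12}$ so that $M=\mathbf{32}_+^{\boxtimes2}$, and exchange them preserving orientations. This exchange has determinant $1$. A lift of it to $\Gamma$ preserves $M$ and $M^\perp$, and so commutes with $F$, and it swaps the two factors of $\fg$.
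\end{proof}

This settles the third block of the table, and completes the proof of the Theorem.

\end{document}
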